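\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\def\thesection{\arabic{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hq}{\mathsf{H}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{On the Corner Points of the Coherent-State Bosonic Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the two-user bosonic interference channel (BIC) with coherent-state codewords and arbitrary collective measurements at the receivers. A corner point of its capacity region is a rate pair at which one user attains its interference-free Holevo capacity and the other has the largest compatible rate. The corner points are known when homodyne or heterodyne detection makes the channel classical. They are determined here for joint detection. The main converse states that, for all gains and thermal noise levels, a user operating at capacity limits an interfering user to the rate at which the first receiver can decode the interference while treating its own signal as noise. This is the bosonic counterpart of Costa's corner-point conjecture. It gives both corner points in closed form for every BIC with weak, strong, mixed or one-sided interference, and in particular for every pure-loss BIC. One further regime, which has no classical counterpart, can occur when the noise levels of the receivers differ. There the corner point is determined only in part, and rate splitting is shown to beat the formula that holds elsewhere.
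\end{abstract}

\section{Introduction}

The bosonic interference channel (BIC) was introduced by Guha, Savov and Wilde \cite{GSW} to describe two optical links with cross talk. We begin with the model and the notation. Logarithms are natural, $H$ is the von Neumann entropy, and $|w\rangle$ is the $n$-mode coherent state of amplitude $w\in\mathbb{C}^n$. For a random vector $W\in\mathbb{C}^n$ with a finite second moment, let
\[
\varrho(W)\triangleq\E\,|W\rangle\langle W|,\qquad \Hq(W)\triangleq H(\varrho(W)).
\]
The symbol $G_N$ denotes a vector of i.i.d.\ circularly symmetric Gaussian entries of variance $N\ge0$, independent of everything else. Thus $\varrho(G_N)=\tau_N^{\otimes n}$, where $\tau_N$ is the thermal state with mean photon number $N$. Its entropy per mode is $g(N)\triangleq(1+N)\ln(1+N)-N\ln N$.

Sender $k\in\{1,2\}$ maps a uniform message to a coherent-state codeword $x_k\in\mathbb{C}^n$ with $\|x_k\|^2\le nP_k$, where $P_k>0$. The two messages are independent. Receiver $j$ obtains an $n$-mode system $Y_j$ in the state
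\begin{equation}\label{eq:model}
\varrho\bigl(h_{j1}x_1+h_{j2}x_2+G_{N_j}\bigr),
\end{equation}
and it may apply any measurement to $Y_j$. The gains $h_{jk}$ are fixed complex numbers with $h_{11},h_{22}\ne0$. We write
\[
\eta_{jk}\triangleq|h_{jk}|^2,\qquad S_{jk}\triangleq\eta_{jk}P_k .
\]
The channel is \emph{pure-loss} if $N_1=N_2=0$. The model of \cite{GSW} is \eqref{eq:model} with real gains that come from a passive network; neither restriction is needed here. The capacity region $\mathcal{C}$ is the closure of the set of rate pairs achievable with vanishing average error probability.

All rates below are expressed through the function
\begin{equation}\label{eq:c}
c(S,N)\triangleq g(S+N)-g(N)=\int_0^1\ln\Bigl(1+\frac{S}{N+s}\Bigr)\,ds .
\end{equation}
The interference-free capacities are $C_k\triangleq c(S_{kk},N_k)$.

Call the channel $x\mapsto\varrho(\sqrt{\eta}\,x+G_N)$, with $\eta>0$, the \emph{link} $(\eta,N)$, and write
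\begin{equation}\label{eq:order}
(\eta,N)\succeq(\eta',N')\quad\text{if}\quad \frac{N}{\eta}\le\frac{N'}{\eta'}\ \text{ and }\ \frac{N+1}{\eta}\le\frac{N'+1}{\eta'} .
\end{equation}
The second link is then a degraded version of the first. The interference from sender~1 is called \emph{weak} if $h_{21}=0$ or $(\eta_{11},N_1)\succeq(\eta_{21},N_2)$, and \emph{strong} if $(\eta_{21},N_2)\succeq(\eta_{11},N_1)$. Otherwise it is called \emph{nested}, because one of the two intervals $[N/\eta,(N+1)/\eta]$ lies strictly inside the other. The same terms apply to sender~2. A BIC is weak or strong if both interferences are so, mixed if there is one of each kind, and one-sided if a cross gain vanishes and no interference is nested. Nested interference cannot occur when $N_1=N_2$.

The corner points of $\mathcal{C}$ are $(C_1,\overline{R}_2)$ and $(\overline{R}_1,C_2)$, where
\[
\overline{R}_2\triangleq\max\{R_2\colon (C_1,R_2)\in\mathcal{C}\}
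\]
and $\overline{R}_1$ is defined likewise. By symmetry it is enough to study the first one.

\begin{question}\label{q:1}
What is the value of $\overline{R}_2$?
\end{question}
\begin{question}\label{q:2}
Can a collective measurement at receiver~1 protect the rate $C_1$ against interference whose rate is too high for that receiver to decode?
\end{question}

\subsection{On the Corner Points under Coherent Detection}

With homodyne or heterodyne receivers, \eqref{eq:model} becomes a classical Gaussian interference channel. For that channel, Costa \cite{Costa} asserted that a user at full rate forces the interfering message to be decodable at its receiver. A gap in his argument was found in \cite{Sason04}. The assertion was proved by Polyanskiy and Wu \cite{PW}, who combined Talagrand's inequality with a Wasserstein continuity bound for differential entropy. Bustin, Poor and Shamai \cite{BPS} approached the problem through the minimum mean-square error, and Gohari and Nair \cite{GN} later obtained a stronger outer bound by using an auxiliary receiver.

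These results do not answer Questions~\ref{q:1} and~\ref{q:2}. By \eqref{eq:c}, the rate $C_1$ is strictly above the heterodyne capacity $\ln(1+S_{11}/(1+N_1))$. Inserting such a measurement into a converse therefore loses a constant amount of information per mode, while the argument at a corner point can tolerate only a vanishing loss.

\subsection{On Achievable Rates under Joint Detection}

Achievable regions for the BIC were given in \cite{GSW}. For finite-dimensional outputs, Fawzi \emph{et al.}\ \cite{FHSSW} and Sen \cite{Sen} constructed a simultaneous decoder for two senders. This led to the capacity region under strong interference, and \cite{FHSSW} also contains an outer bound of Sato's type. To our knowledge, no earlier converse identifies the corner points of a weak BIC under joint detection.

Define
\begin{align}
\alpha&\triangleq\begin{cases}c(S_{12},\,S_{11}+N_1),&h_{12}\ne0,\\ \infty,&h_{12}=0,\end{cases}\label{eq:alpha}\\
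\beta&\triangleq c(S_{21}+S_{22},\,N_2)-\min\{C_1,\ c(S_{21},N_2)\},\label{eq:beta}\\
R_2^*&\triangleq\min\{\alpha,\ \beta,\ C_2\}.\label{eq:Rstar}
\end{align}
Here $\alpha$ is the rate at which receiver~1 can decode sender~2 while treating its own signal as noise. The next statement follows from known coding theorems.

\begin{proposition}\label{prop:ach}
For every BIC, $(C_1,R_2^*)\in\mathcal{C}$.
\end{proposition}

\begin{proof}
Consider a classical--quantum multiple-access channel with finite input alphabets, a finite-dimensional output $Y$, and independent i.i.d.\ random codebooks. The expected error probability tends to zero in each of the following cases.
\begin{enumerate}
\item[(a)] The senders are ordered, and $R_k<I(X_k;Y|X_1,\dots,X_{k-1})$ for each $k$ (successive decoding \cite{Winter01}).
\item[(b)] There are two senders, and $R_1<I(X_1;Y|X_2)$, $R_2<I(X_2;Y|X_1)$, $R_1+R_2<I(X_1X_2;Y)$ (simultaneous decoding \cite{FHSSW,Sen}).
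\end{enumerate}
A sender that is not decoded is averaged into the channel. Both statements concern expectations over the same ensemble, so they can be applied at the two receivers together.

They extend to \eqref{eq:model} with Gaussian inputs as follows. Approximate the inputs weakly by finite constellations with powers strictly below $P_k$. Then let each receiver replace the part of every mode above a photon-number cutoff by the vacuum. The single-mode states converge in trace norm and have bounded energy, so their entropies converge \cite{Holevo}. Finally, replace by zero each codeword that violates its power constraint. This adds $o(1)$ to the expected error probability.

Take $R_1<C_1$ and $R_2<R_2^*$. If $h_{12}\neq0$, receiver~1 decodes sender~2 and then sender~1, which is allowed by (a) because $R_2<\alpha$. If $h_{12}=0$, it decodes sender~1 alone. If $C_1\ge c(S_{21},N_2)$, then $\beta=c(S_{22},S_{21}+N_2)$, and receiver~2 treats the interference as noise. Otherwise it uses (b), whose conditions hold because $R_1<c(S_{21},N_2)$, $R_2<C_2$ and $R_1+R_2<C_1+\beta=c(S_{21}+S_{22},N_2)$.
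\end{proof}

\subsection{Organization of this paper}

Section~\ref{sec:main} states and proves the converse. Section~\ref{sec:comp} compares the resulting corner points with those of heterodyne detection and examines nested interference. Section~\ref{sec:summary} summarizes the results and lists the questions that remain open.

\section{On the Corner Points of the Capacity Region under Joint Detection}\label{sec:main}

For $\varepsilon>0$ and $M\ge0$, let
\begin{equation}\label{eq:omega}
\omega(\varepsilon,M)\triangleq2\sqrt{\varepsilon}+4\sqrt{\varepsilon}\,\ln\Bigl(1+\sqrt{2M/\varepsilon}\Bigr)+g(\sqrt{\varepsilon}).
\end{equation}
This is $O(\sqrt{\varepsilon}\ln(1/\varepsilon))$ as $\varepsilon\to0$.

\begin{theorem}\label{thm:main}
Let $(R_1,R_2)\in\mathcal{C}$ satisfy $R_1\ge C_1-\varepsilon$ for some $\varepsilon>0$.
\begin{enumerate}
\item If $h_{12}\ne0$, then
\begin{equation}\label{eq:conv1}
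R_2\le\alpha+\delta(\varepsilon),
\end{equation}
where $\delta$ depends only on the channel parameters and $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. If $N_2>0$ or $N_1=0$, one may take
\begin{align}
\delta(\varepsilon)&=(K+1)\bigl(\varepsilon+\omega(\varepsilon,\,N_1+S_{11}+S_{12})\bigr),\label{eq:delta}\\
K&=\left\lceil\frac{\eta_{22}}{\eta_{12}}\Bigl(1+\frac{1+N_1}{S_{11}}\Bigr)\max\Bigl\{\frac{N_1}{N_2},\frac{N_1+1}{N_2+1}\Bigr\}\right\rceil,\label{eq:K}
\end{align}
with $N_1/N_2$ read as $0$ when $N_1=0$.
\item If the interference from sender~1 is weak or strong, then
\begin{equation}\label{eq:conv2}
R_2\le\beta+\varepsilon .
\end{equation}
\end{enumerate}
Consequently, every BIC satisfies
\[
R_2^*\le\overline{R}_2\le\min\{\alpha,C_2\}.
\]
The equality $\overline{R}_2=R_2^*$ holds whenever the interference from sender~1 is weak or strong, and also whenever $\beta\ge\min\{\alpha,C_2\}$.
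\end{theorem}

The proof of \eqref{eq:conv1} keeps the plan of \cite{Costa,PW}. One first replaces the capacity-achieving code by Gaussian noise. One then shows that the information about the other codeword has saturated. Lemmas~\ref{lem:cont} and~\ref{lem:gain} below carry out these steps for the von Neumann entropy.

\subsection{Preliminaries}

All states below have finite mean photon number, and hence finite entropy. We use strong subadditivity, the Araki--Lieb inequality, data processing, Uhlmann's theorem, and the bound $F(\rho,\sigma)\ge e^{-D(\rho\|\sigma)}$ on the fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. We also use three standard facts about bosonic systems (see \cite{Holevo}).

\emph{Fact 1.} If an $n$-mode state $\rho$ has mean photon number $nE_0$, then for $E>0$
\begin{equation}\label{eq:relent}
D(\rho\|\tau_E^{\otimes n})=n g(E)-H(\rho)-n(E-E_0)\,g'(E),
\end{equation}
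where $g'(E)=\ln(1+1/E)$. In particular, $H(\rho)\le n g(E_0)$.

\emph{Fact 2.} If $(\eta,N)\succeq(\eta',N')$, there is a channel that maps $\varrho(\sqrt\eta\,W+G_N)$ to $\varrho(\sqrt{\eta'}\,W+G_{N'})$ for every $W$. To see this, put $\kappa=\eta'/\eta$. For $\kappa\le1$, apply pure loss and then add classical noise of variance $N'-\kappa N\ge0$. For $\kappa>1$, apply the quantum-limited amplifier, which maps $|w\rangle\langle w|$ to $\varrho(\sqrt\kappa\,w+G_{\kappa-1})$. Then add noise of variance $N'+1-\kappa(N+1)\ge0$.

\emph{Fact 3.} The maps $w\mapsto w+v$ and $w\mapsto Uw$, with $U$ a unitary matrix, are implemented on coherent states by unitary operators. Hence they preserve $\Hq$. The displacement operator $\mathsf{D}(v)$ that implements the first map is a tensor product over the modes.

For a finite-valued random vector $X\in\mathbb{C}^n$, the Holevo information over the link $(\eta,N)$ is
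\[
\chi_X(\eta,N)\triangleq\Hq(\sqrt\eta\,X+G_N)-n g(N).
\]
By Fact~2 and data processing, $\chi_X$ is monotone with respect to the order \eqref{eq:order}.

\subsection{Replacing a Good Code by Thermal Noise}

The first lemma is a form of the Alicki--Fannes--Winter continuity bound \cite{AF,Winter16}. The use of purifications to control the energy is due to Shirokov \cite{Shirokov}. We include the proof to fix the constants.

\begin{lemma}\label{lem:afw}
Let $\rho$ and $\sigma$ be finite-energy states of $AB$, where $A$ is a single mode. Let $e$ be the sum of their mean photon numbers in $A$, and let $d=\sqrt{1-F(\rho,\sigma)}$. Then
\begin{equation}\label{eq:afw}
H(A|B)_\rho-H(A|B)_\sigma\le2d+4d\ln\Bigl(1+\frac{\sqrt e}{d}\Bigr)+g(d),
\end{equation}
where the right-hand side is $0$ for $d=0$.
\end{lemma}

\begin{proof}
Assume $d>0$, and write $F=F(\rho,\sigma)$. Choose rank-one projectors $\varphi$ and $\psi$ that purify $\rho$ and $\sigma$ and satisfy $\Tr(\varphi\psi)=F$. Then
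\[
\varphi-\psi=d\,(u_+-u_-),
\]
where $u_+$ and $u_-$ are orthogonal rank-one projectors whose sum projects onto the range of $\varphi+\psi$. The nonzero eigenvalues of $\varphi+\psi$ are $1\pm\sqrt F$, and $1-\sqrt F\ge d^2/2$. Therefore
\[
u_++u_-\le\frac{2}{d^2}\,(\varphi+\psi).
\]
Let $\nu_\pm$ be the marginals of $u_\pm$ on $AB$. They have finite energy, and their mean photon numbers $e_\pm$ in $A$ satisfy $e_++e_-\le2e/d^2$.

Consider the state
\[
\frac{\rho+d\,\nu_-}{1+d}=\frac{\sigma+d\,\nu_+}{1+d}.
\]
Conditional entropy is concave, and the conditional entropy of a mixture exceeds the average by at most the entropy of the weights. Apply the first property on the left and the second on the right. The entropy of the weights is $g(d)/(1+d)$, so
\[
H(A|B)_\rho-H(A|B)_\sigma\le d\,\bigl(H(A|B)_{\nu_+}-H(A|B)_{\nu_-}\bigr)+g(d).
\]
Since $|H(A|B)|\le H(A)$, Fact~1 and the concavity of $g$ bound the bracket by $g(e_+)+g(e_-)\le2g(e/d^2)$. Finally, $g(x)\le1+\ln(1+x)\le1+2\ln(1+\sqrt x)$, which gives \eqref{eq:afw}.
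\end{proof}

The next lemma exchanges the modes one at a time. This device appears in \cite{LS}, and in the proof of the quantum version of Marton's transportation inequality in \cite{DMTL}. Related continuity bounds for spin systems are given in \cite{DMTL,DT}.

\begin{lemma}\label{lem:cont}
Let $\rho$ be an $n$-mode state with mean photon number at most $nE$, where $E>0$, and suppose that $D(\rho\|\tau_E^{\otimes n})\le n\varepsilon$. Let $V$ be a centered random vector with $\E\|V\|^2\le nQ$, and put $\mathcal{D}(\cdot)=\E\,[\mathsf{D}(V)(\cdot)\mathsf{D}(V)^\dagger]$. Then
\begin{equation}\label{eq:cont}
H(\mathcal{D}(\rho))\le\Hq(V+G_E)+n\,\omega(\varepsilon,E+Q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_{[i]}$ be the marginal of $\rho$ on the first $i$ modes, and put
\[
\sigma_i\triangleq\mathcal{D}\bigl(\rho_{[i]}\otimes\tau_E^{\otimes(n-i)}\bigr),\qquad 0\le i\le n.
\]
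Thus $\sigma_0=\varrho(V+G_E)$ and $\sigma_n=\mathcal{D}(\rho)$. The numbers $D_i\triangleq D(\rho_{[i]}\|\rho_{[i-1]}\otimes\tau_E)$ add up to $D(\rho\|\tau_E^{\otimes n})$. By data processing,
\[
d_i^2\triangleq1-F(\sigma_i,\sigma_{i-1})\le1-e^{-D_i}\le D_i ,
\]
and hence $\frac1n\sum_i d_i\le\sqrt\varepsilon$.

Before $\mathcal{D}$ is applied, the states with indices $i$ and $i-1$ have the same marginal on the modes other than $i$. This remains true afterwards, because each $\mathsf{D}(v)$ is a product of single-mode unitaries. Therefore $H(\sigma_i)-H(\sigma_{i-1})$ equals the difference between the conditional entropies of mode $i$ given the other modes, and Lemma~\ref{lem:afw} yields
\begin{equation}\label{eq:step}
H(\sigma_i)-H(\sigma_{i-1})\le2d_i+4d_i\ln\Bigl(1+\frac{\sqrt{e_i}}{d_i}\Bigr)+g(d_i).
\end{equation}
Here $e_i$ is the sum of the mean photon numbers of mode $i$ in $\sigma_i$ and $\sigma_{i-1}$. Since $V$ is centered, $\mathcal{D}$ adds $\E|V_i|^2$ photons to mode $i$. It follows that $\frac1n\sum_i e_i\le2(E+Q)$, so $\frac1n\sum_i\sqrt{e_i}\le\sqrt{2(E+Q)}$.

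The right-hand side of \eqref{eq:step} is jointly concave and nondecreasing in $(d_i,\sqrt{e_i})$. Summing over $i$ and applying Jensen's inequality gives \eqref{eq:cont}.
\end{proof}

\subsection{Saturation of the Holevo Information}

For a classical Gaussian channel, the mutual information is concave in the signal-to-noise ratio. If it is flat over one interval, it stays flat at all higher ratios. The following counterpart needs no estimator of $X$.

\begin{lemma}\label{lem:gain}
Fix $X$ and $N\ge0$, and let $f(a)=\chi_X(a,N)$. For $0<t<\eta$ and every integer $K\ge0$,
\begin{equation}\label{eq:gain}
f\bigl(\eta+K(\eta-t)\bigr)\le f(\eta)+K\bigl(f(\eta)-f(t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $a_1,a_2,a_3>0$, consider three $n$-mode systems $A_1,A_2,A_3$ in the joint state
\[
\varrho\bigl(\sqrt{a_1}X+G_N^{(1)},\ \sqrt{a_2}X+G_N^{(2)},\ \sqrt{a_3}X+G_N^{(3)}\bigr),
\]
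where the three noise vectors are independent. Let $J\subseteq\{1,2,3\}$ be nonempty. A rotation of the systems in $J$ takes the vector $(\sqrt{a_j})_{j\in J}$ to a multiple of the first coordinate vector, and it preserves the law of the noise. After this rotation one system carries the entire signal, and the others are in independent thermal states. By Fact~3,
\[
H(A_J)=f\Bigl(\sum_{j\in J}a_j\Bigr)+|J|\,n g(N).
\]
Strong subadditivity, in the form $H(A_1A_2A_3)+H(A_1)\le H(A_1A_2)+H(A_1A_3)$, now reads
\[
f(a_1+a_2+a_3)-f(a_1+a_2)\le f(a_1+a_3)-f(a_1).
\]
Take $a_1=t$, $a_3=\eta-t$ and $a_2=j(\eta-t)$, and sum over $j=1,\dots,K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $X_1$ and $X_2$ be independent, finite-valued random vectors with $\E\|X_k\|^2\le nP_k$, and suppose that
\begin{equation}\label{eq:hyp}
I(X_1;Y_1)\ge n(C_1-\varepsilon).
\end{equation}
We bound $\frac1nI(X_2;Y_2)$ by the right-hand sides of \eqref{eq:conv1} and \eqref{eq:conv2}. This is sufficient. Indeed, the codewords of a code with rates $R_k$ and error probability $p_{\mathrm e}$ satisfy $I(X_k;Y_k)\ge(1-p_{\mathrm e})nR_k-\ln2$, by Fano's inequality and the Holevo bound, and our bounds are continuous in $\varepsilon$.

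We may assume that $X_1$ and $X_2$ are centered. Centering changes no mutual information, by Fact~3, and it does not increase the powers.

\emph{Step 1: the first code looks thermal.} Put
\[
E=S_{11}+N_1,\qquad\rho=\varrho(h_{11}X_1+G_{N_1}),\qquad p=\tfrac1n\E\|X_1\|^2\le P_1 .
\]
Since $X_1$ and $X_2$ are independent,
\begin{equation}\label{eq:genie}
n(C_1-\varepsilon)\le I(X_1;Y_1|X_2)=\chi_{X_1}(\eta_{11},N_1)=H(\rho)-n g(N_1).
\end{equation}
Thus $n g(E)-H(\rho)\le n\varepsilon$, and \eqref{eq:relent} gives
\begin{equation}\label{eq:deficit}
D(\rho\|\tau_E^{\otimes n})+n\,\eta_{11}(P_1-p)\,g'(E)\le n\varepsilon .
\end{equation}
Both terms on the left are nonnegative.

\emph{Step 2: the information about $X_2$ is flat over an interval of gains.} Assume that $h_{12}\ne0$, and write
\[
\eta=\eta_{12},\qquad \chi=\chi_{X_2},\qquad \xi=\varepsilon+\omega(\varepsilon,E+S_{12}).
\]
The state of $Y_1$ is $\mathcal{D}(\rho)$ with $V=h_{12}X_2$. By \eqref{eq:deficit} and Lemma~\ref{lem:cont},
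\[
H(Y_1)\le\chi(\eta,E)+n g(E)+n\,\omega(\varepsilon,E+S_{12}).
\]
Also, $H(Y_1|X_1)=\chi(\eta,N_1)+n g(N_1)$. Substituting both relations into \eqref{eq:hyp}, and using $C_1=g(E)-g(N_1)$, we obtain
\begin{equation}\label{eq:flat}
\chi(\eta,N_1)\le\chi(\eta,E)+n\xi .
\end{equation}
Fact~1 gives $\chi(\eta,E)\le n\,c(S_{12},E)=n\alpha$, so
\begin{equation}\label{eq:level}
\chi(\eta,N_1)\le n(\alpha+\xi).
\end{equation}
Now set
\[
t=\eta\,\frac{N_1+1}{E+1}<\eta .
\]
Then $(N_1+1)/t=(E+1)/\eta$, and $N_1/t\le E/\eta$ because $N_1\le E$. Hence $(t,N_1)\succeq(\eta,E)$, and \eqref{eq:flat} implies
\begin{equation}\label{eq:flat2}
\chi(\eta,N_1)-\chi(t,N_1)\le n\xi .
\end{equation}

\emph{Step 3: proof of \eqref{eq:conv1}.} Suppose first that $N_2>0$ or $N_1=0$. Let $K$ be as in \eqref{eq:K}, and put $\eta'=\eta+K(\eta-t)$. Since $\eta-t=\eta S_{11}/(1+N_1+S_{11})$,
\[
\eta'\ge\eta_{22}\max\Bigl\{\frac{N_1}{N_2},\frac{N_1+1}{N_2+1}\Bigr\}.
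\]
This means that $(\eta',N_1)\succeq(\eta_{22},N_2)$. Lemma~\ref{lem:gain}, together with \eqref{eq:level} and \eqref{eq:flat2}, now gives
\[
I(X_2;Y_2)\le I(X_2;Y_2|X_1)=\chi(\eta_{22},N_2)\le\chi(\eta',N_1)\le n\bigl(\alpha+(K+1)\xi\bigr),
\]
which is \eqref{eq:conv1} with \eqref{eq:delta}.

It remains to treat $N_2=0<N_1$. For $\gamma>0$, the concavity of the entropy and Fact~3 give
\[
\chi(\eta_{22},0)=\Hq(\sqrt{\eta_{22}}X_2)\le\Hq(\sqrt{\eta_{22}}X_2+G_\gamma)=\chi(\eta_{22},\gamma)+n g(\gamma).
\]
The preceding argument bounds $\chi(\eta_{22},\gamma)$ by $n(\alpha+(K_\gamma+1)\xi)$, where $K_\gamma$ is \eqref{eq:K} with $\gamma$ in place of $N_2$. Since $K_\gamma=O(1/\gamma)$ as $\gamma\to0$, the choice $\gamma=\sqrt\xi$ gives \eqref{eq:conv1} with $\delta(\varepsilon)=O(\sqrt\xi)+g(\sqrt\xi)$. This bound can be taken continuous in $\varepsilon$, and it tends to zero.

\emph{Step 4: proof of \eqref{eq:conv2}.} Let $\rho'=\varrho(h_{21}X_1+G_{N_2})$. The inputs are centered and independent, so Fact~1 gives
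\[
I(X_2;Y_2)=H(Y_2)-H(\rho')\le n\,g(S_{21}+S_{22}+N_2)-H(\rho').
\]
By the definition of $\beta$, it suffices to show that
\begin{equation}\label{eq:dist}
H(\rho')-n g(N_2)\ge n\bigl(\min\{C_1,c(S_{21},N_2)\}-\varepsilon\bigr).
\end{equation}
This is immediate if $h_{21}=0$. Under strong interference, the left-hand side equals $\chi_{X_1}(\eta_{21},N_2)\ge\chi_{X_1}(\eta_{11},N_1)$, and \eqref{eq:dist} follows from \eqref{eq:genie}.

Under weak interference with $h_{21}\neq0$, put $E'=S_{21}+N_2$. The channel of Fact~2, followed by a phase rotation, maps $\rho$ to $\rho'$ and $\tau_E^{\otimes n}$ to $\tau_{E'}^{\otimes n}$. Hence
\[
D(\rho'\|\tau_{E'}^{\otimes n})\le D(\rho\|\tau_E^{\otimes n}).
\]
By \eqref{eq:order}, $(N_1+s)/\eta_{11}\le(N_2+s)/\eta_{21}$ for all $s\in[0,1]$. Therefore
\[
\eta_{21}\,g'(E')=\int_0^1\frac{ds}{P_1+(N_2+s)/\eta_{21}}\le\int_0^1\frac{ds}{P_1+(N_1+s)/\eta_{11}}=\eta_{11}\,g'(E).
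\]
Combining the last two inequalities with \eqref{eq:relent} and \eqref{eq:deficit} yields
\[
n g(E')-H(\rho')=D(\rho'\|\tau_{E'}^{\otimes n})+n\,\eta_{21}(P_1-p)\,g'(E')\le n\varepsilon .
\]
Since $g(E')-g(N_2)=c(S_{21},N_2)$, this proves \eqref{eq:dist}.

Finally, $I(X_2;Y_2)\le\chi_{X_2}(\eta_{22},N_2)\le nC_2$ always holds. The statements about $\overline{R}_2$ follow by letting $\varepsilon\to0$ and using Proposition~\ref{prop:ach}. \hfill$\square$

\subsection{The Corner Points in Closed Form}

\begin{corollary}\label{cor:weak}
The corner points of a weak BIC with nonzero cross gains are
\[
\bigl(C_1,\ g(S_{11}+S_{12}+N_1)-g(S_{11}+N_1)\bigr)\quad\text{and}\quad\bigl(g(S_{21}+S_{22}+N_2)-g(S_{22}+N_2),\ C_2\bigr).
\]
\end{corollary}

\begin{proof}
Put $T=c(S_{22},S_{21}+N_2)$. Since $T\le\min\{\beta,C_2\}$, it is enough to show that $\alpha\le T$. The weakness of the interference from sender~2 gives $(N_2+s)/\eta_{22}\le(N_1+s)/\eta_{12}$ for $s\in[0,1]$. Multiplying the case $s=1$ by the corresponding inequality for sender~1 gives $\eta_{21}/\eta_{22}\le\eta_{11}/\eta_{12}$. Hence
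\[
\frac{S_{21}+N_2+s}{\eta_{22}}\le\frac{S_{11}+N_1+s}{\eta_{12}},\qquad s\in[0,1],
\]
and $\alpha\le T$ follows from \eqref{eq:c}. The second corner point is obtained by symmetry.
\end{proof}

\begin{corollary}\label{cor:equal}
If $N_1=N_2$, then $\overline{R}_2=R_2^*$ for all gains and powers. In particular, for a pure-loss BIC,
\[
\overline{R}_2=\min\bigl\{g(S_{11}+S_{12})-g(S_{11}),\ \ g(S_{21}+S_{22})-g(\min\{S_{11},S_{21}\}),\ \ g(S_{22})\bigr\},
\]
where the first term is omitted if $h_{12}=0$.
\end{corollary}

\begin{proof}
With equal noise levels, the interference from sender~1 is weak if $\eta_{21}\le\eta_{11}$ and strong otherwise. Theorem~\ref{thm:main} applies in both cases.
\end{proof}

\begin{remark}
Inequality \eqref{eq:conv1} answers Question~\ref{q:2} in the negative for every BIC with $h_{12}\neq0$, including those with nested interference. It also shows that $\overline{R}_2\to0$ as $h_{12}\to0$ through nonzero values, while $\overline{R}_2>0$ at $h_{12}=0$. An arbitrarily small amount of cross talk therefore moves the corner point by a fixed amount, as it does for the classical channel.
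\end{remark}

\begin{remark}
The restriction to coherent-state codewords is part of the model of \cite{GSW}. Squeezed transmitters can enlarge the rate region of the bosonic multiple-access channel \cite{YS}. No claim is made here about nonclassical encodings.
\end{remark}

\section{The Gains of Joint Detection and of Rate Splitting at a Corner Point}\label{sec:comp}

\subsection{A Comparison with Heterodyne Detection}

Consider a weak BIC with real, nonzero gains. Heterodyne receivers turn each channel use into two uses of a weak real Gaussian interference channel. By \cite{PW}, its first corner point is
\begin{equation}\label{eq:het}
\left(\ln\Bigl(1+\frac{S_{11}}{1+N_1}\Bigr),\ \ln\Bigl(1+\frac{S_{12}}{1+N_1+S_{11}}\Bigr)\right).
\end{equation}
The coordinates in Corollary~\ref{cor:weak} are integrals of the form \eqref{eq:c}, and those in \eqref{eq:het} are the values of the integrands at $s=1$. Joint detection therefore raises both coordinates strictly.

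For $P_1=P_2=P\to\infty$, the second coordinate tends to $\ln(1+\eta_{12}/\eta_{11})$ under both detection methods. For a pure-loss channel and $P\to0$, it is asymptotic to $\eta_{12}P\ln(1/P)$ under joint detection and to $\eta_{12}P$ under heterodyne detection. The ratio of the two is thus unbounded at low photon numbers.

\begin{example}
Let $\eta_{11}=\eta_{22}=1/2$, $\eta_{12}=\eta_{21}=1/8$, $N_1=N_2=0$ and $P_1=P_2=P$. The first corner point, in nats per mode, is as follows.
\begin{center}
\begin{tabular}{|c||c|c|}\hline
$P$ & Joint detection & Heterodyne detection\\ \hline\hline
$0.2$ & $(0.3351,\ 0.0573)$ & $(0.0953,\ 0.0225)$\\
$2$ & $(1.3863,\ 0.1594)$ & $(0.6931,\ 0.1178)$\\
$20$ & $(3.3510,\ 0.2137)$ & $(2.3979,\ 0.2048)$\\ \hline
\end{tabular}
\end{center}
\end{example}

\subsection{An Improved Lower Bound for Nested Interference}

Theorem~\ref{thm:main} leaves $\overline{R}_2$ undetermined only when the interference from sender~1 is nested and $\beta<\min\{\alpha,C_2\}$. In this case $R_2^*$ need not be optimal. The following bound uses the rate-splitting idea of Han and Kobayashi \cite{HK}.

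\begin{proposition}\label{prop:split}
For $0<Q<P_1$, put $r=C_1-c(\eta_{11}Q,N_1)$ and $\widetilde N=N_2+\eta_{21}Q$. If $r\le c(\eta_{21}(P_1-Q),\widetilde N)$, then
\begin{equation}\label{eq:split}
\overline{R}_2\ge\min\bigl\{\alpha,\ \ c(S_{22},\widetilde N),\ \ c(\eta_{21}(P_1-Q)+S_{22},\widetilde N)-r\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Sender~1 transmits $U+V$, where $U$ and $V$ are drawn from independent Gaussian codebooks with powers $P_1-Q$ and $Q$. Their rates are slightly below $r$ and $c(\eta_{11}Q,N_1)$, which add up to $C_1$. Receiver~1 decodes $X_2$ (if $h_{12}\ne0$), $U$ and $V$ in this order. Receiver~2 treats $V$ as noise and decodes $U$ and $X_2$ simultaneously. Conditions (a) and (b) in the proof of Proposition~\ref{prop:ach} hold for every $R_2$ below the right-hand side of \eqref{eq:split}, and the approximation argument given there applies.
\end{proof}

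\begin{example}
Let $\eta_{11}=\eta_{22}=0.1$, $\eta_{12}=\eta_{21}=0.5$, $N_1=0$, $N_2=1$ and $P_1=P_2=10$. The intervals of the two links of sender~1 are $[0,10]$ and $[2,4]$, so its interference is nested. Here $\alpha\approx1.4845$, $C_2\approx0.5232$, and
\[
R_2^*=\beta=g(7)-2g(1)\approx0.2416 .
\]
For $Q=0.6$ we have $r=g(1)-g(0.06)\approx1.1557$, which is below $g(6)-g(1.3)\approx1.2962$. Also $c(S_{22},\widetilde N)=g(2.3)-g(1.3)\approx0.4496$. Proposition~\ref{prop:split} gives
\[
\overline{R}_2\ge g(7)-g(1.3)-r\approx0.2838>R_2^* .
\]
The hypothesis of part~2 of Theorem~\ref{thm:main} therefore cannot be dropped.
\end{example}

\section{Summary and Outlook}\label{sec:summary}

A user of a coherent-state BIC who attains the Holevo capacity restricts an interfering user to a rate that the first receiver can decode, whatever measurement that receiver applies. The proof has two ingredients. A capacity-achieving code may be replaced by thermal noise at a vanishing cost in entropy per mode (Lemma~\ref{lem:cont}). Once the Holevo information is flat over an interval of gains, it stays flat at all larger gains (Lemma~\ref{lem:gain}).

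Together with a bound at the second receiver, this determines both corner points whenever neither interference is nested. This covers all weak BICs and all BICs with equal noise levels, including the pure-loss channel. The following questions remain open.
\begin{enumerate}
\item What is $\overline{R}_2$ under nested interference when $\beta<\min\{\alpha,C_2\}$? Proposition~\ref{prop:split} and Theorem~\ref{thm:main} give bounds that do not match.
\item Can $\delta(\varepsilon)$ in \eqref{eq:conv1} be made linear in $\varepsilon$? A bound of this kind is known for the classical one-sided channel \cite{GN}.
\item How do the corner points change when the senders may use squeezed or other nonclassical states?
\end{enumerate}

\end{document}
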